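\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Logarithmic Depth Mapping onto the Superposition of Hamiltonian Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equal superposition of all directed Hamiltonian cycles on $n$ vertices,
coded by their edges, is prepared exactly by a unitary circuit of depth
$O(\log n)$ with $n(\log n)^{O(1)}$ gates. For undirected cycles, coded by one
qubit per edge, the same depth is reached with $O(n^2)$ gates, up to explicit
signs of the amplitudes. Both depths and the second gate count are optimal. The
circuits never find the order of the vertices along a tour, a task complete for
logarithmic space. They use a hierarchy of symmetry tests instead.
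\end{abstract}
\maketitle

\paragraph*{Motivation}
A quantum search for a Traveling Salesman tour is best started in the subspace
of valid tours. Burkot \cite{Bur} proposed to reach this subspace by inserting
vertices one at a time into a cycle coded by its edges. His mapping takes
$O(n^3)$ operations and needs, at level $m$, a projection of probability
$2/(m-1)$. A run passes all levels with probability $2^{n-3}/(n-2)!$. Bai and
Shang \cite{BS} gave a deterministic insertion circuit for directed tours, with
$O(n^{5/2})$ gates in $n-2$ consecutive stages.

Tours coded as lists of vertices are just permutations. Their superposition is
well studied \cite{BE}, and sorting networks prepare it with nearly linear size
and polylogarithmic depth \cite{Ber,LCG}. To pass from the list to the edges,
however, the list must be erased, and hence recomputed from the edges. Pointer
jumping \cite{Wyl} does this in depth $O(\log^2n)$, which is, to our knowledge,
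the best that earlier methods give. The obstacle is that deciding which of two
vertices comes first on a path is complete for logarithmic space \cite{Ete}. A
classical reversible circuit of depth $O(\log n)$ that turned lists, or
insertion choices, into edges could be run backwards, and would place
logarithmic space in nonuniform $\mathrm{NC}^1$.

We reach depth $O(\log n)$ by avoiding such a recoding. We start from the
classical expansion of the class of $n$-cycles in hook characters. The Fourier
transform over $S_n$ could sum this expansion, but its standard circuits
\cite{QFT} have polynomial depth. We replace it by a shallow circuit that drives
any vector of a hook representation to a known one. This circuit is built from
the symmetry test of Barenco et al.\ \cite{Bar}, in the spirit of purification
and algorithmic cooling \cite{Cool}. Below we state the results, derive the
mapping from the cooling circuit, and then construct that circuit.

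\paragraph*{Sample Problem}
Consider the complete graph on $n\ge4$ vertices. A directed tour is an $n$-cycle
$\sigma\in S_n$. As in \cite{BS}, we code it by the edge leaving each vertex,
$\ket\sigma=\ket{\sigma(1)}\cdots\ket{\sigma(n)}$. An undirected tour $C$ is
coded as in \cite{Bur}, by $n(n-1)/2$ qubits that mark its edges. The target
states are
\begin{equation}
\ket{D_n}=\frac1{\sqrt{(n-1)!}}\sum_{\sigma\ n\text{-cycle}}\ket\sigma,\qquad
\ket{U_n^\epsilon}=\frac1{\sqrt{(n-1)!/2}}\sum_C\epsilon(C)\ket C ,
\end{equation}
where $\epsilon(C)=\pm1$. Circuits consist of arbitrary one- and two-qubit
gates, with no restriction on connectivity. They start from $\ket0$, produce the
target exactly, and return all ancillae to $\ket0$. We prove the following.

\begin{enumerate}
\item[(A)] \emph{$\ket{D_n}$ can be prepared in depth $O(\log n)$ with
$n(\log n)^{O(1)}$ gates.}
\item[(B)] \emph{For an explicit sign function $\epsilon$, the state
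$\ket{U_n^\epsilon}$ can be prepared in depth $O(\log n)$ with $O(n^2)$ gates.
For $\epsilon\equiv1$ it can be prepared in depth $O(\log^2n)$ with $O(n^2)$
gates.}
\item[(C)] \emph{Both states require depth $\Omega(\log n)$, and
$\ket{U_n^\epsilon}$ requires $\Omega(n^2)$ gates, for every $\epsilon$.}
\end{enumerate}

The signs do not affect a search by amplitude amplification, because they
commute with any oracle that marks tours. In the proofs $n$ may be assumed
large.

Statement (C) is elementary. Each edge is present with probability $2/(n-1)$, so
every edge qubit must meet a gate. Two edges at a common vertex are both present
with probability $2/((n-1)(n-2))$, so they are correlated. At depth $d$ a qubit
shares its past light cone with at most $4^d$ qubits, whence $4^d\ge n-2$.
Likewise $\sigma(1)$ is correlated with every other $\sigma(v)$, whence
$4^d\lceil\log_2n\rceil\ge n-1$.

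\paragraph*{Elementary Operations}
Data are held at \emph{sites} of $O(\log n)$ qubits each. An operation on
$B\le2n$ sites is called \emph{cheap} if it has depth $O(\log B+\log\log n)$ and
$B(\log n)^{O(1)}$ gates. We use freely that a Boolean circuit of bounded fan-in
and fan-out can be made reversible at constant overhead, and that a bijection
can be applied in place if it and its inverse have such circuits \cite{Ben}.

\emph{Sorting} $B$ sites by keys of $O(\log B)$ bits is cheap. Take a comparator
network with $O(\log B)$ layers \cite{AKS}, and let each comparator read its
keys from the most significant bit down. Bit $i$ then leaves layer $l$ at time
$O(i+l)$. Afterwards each decision is copied $O(\log n)$ times and the data are
routed. A tree of adders, pipelined from the least significant bit, similarly
makes prefix sums of $O(\log B)$-bit numbers cheap. Sorting lets us invert a
permutation stored in a register and apply it to the sites. Its sign is the
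parity of the number of exchanges made.

\emph{Amplification.} Suppose that a circuit outputs $\alpha\ket\psi\ket0$ plus
terms with nonzero ancillae, where $\alpha$ is known and bounded below by a
positive constant. Then $O(1)$ uses of the circuit, its inverse and reflections
about $\ket0$ give $\ket\psi\ket0$ exactly \cite{BHMT}.

A rotation whose angle is selected by a register from a table of $O(n)$ values
costs depth $O(\log n)$ and $O(n)$ gates. Indeed, expand the register in unary,
fan out the target in the eigenbasis of the rotations, and apply all the
controlled rotations at once. Together with amplification, this prepares the
uniform superposition over a range of at most $2n$ integers specified by a
register.

\emph{The state} $\ket{S_t}=(t!)^{-1/2}\sum_{\pi\in S_t}\ket\pi$ is cheap on $t$
sites. We sort random keys as in \cite{Ber}, and clean up by using the
independence of their spacings \cite{Ren}. For $t\ge2$ let $q=1-t^{-3}$ and
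$t^4\le2^\ell<2t^4$. Prepare $t$ keys, each with amplitudes proportional to
$q^{x/2}$ on $0\le x<2^\ell$; this is a product state of qubits. Flag equal
keys. Replace distinct keys, in place, by their ranks and by the gaps
$g_1=x_{(1)}$, $g_i=x_{(i)}-x_{(i-1)}-1$. The ranks are now exactly in the state
$\ket{S_t}$. The gaps have amplitudes proportional to
$\prod_iq^{(t-i+1)g_i/2}$, which is a product state restricted by the condition
$x_{(t)}<2^\ell$. Undo the preparation of this product state. For untruncated
keys, a collision has probability at most $1/(2t)$ and an overflow at most
$te^{-t}$. Hence the flag and the gaps are all zero with probability bounded
below, and amplification applies.

\paragraph*{Reversible Mapping for Directed Tours}
Besides sites that hold words, we use $N$ sites that hold one fermionic mode
each. Their state space is the exterior algebra $\Lambda\C^N$, stored in $N$
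qubits. Write $e_x$ for the basis vectors of $\C^N$ and $c_x$ for the
annihilators. A permutation $g$ acts by $e_x\mapsto e_{g(x)}$. It moves the
qubits and multiplies by the sign with which it reorders the occupied sites. On
an interval of sites this is cheap.

For a subspace $E\subseteq\C^N$, let $\nu(E)$ be the number of particles in the
modes of $E$. It has integer spectrum in $[0,\dim E]$ and is linear in the
projector onto $E$. It commutes with $\nu(E')$ for $E'\subseteq E$, and with the
creators and annihilators of modes orthogonal to $E$.

For a set $S$ of sites, let $L_S$ be the space of vectors supported on $S$ whose
coordinates sum to zero. A transposition $(xy)$ acts as $1-2\nu(\C(e_x-e_y))$.
Thus a state is symmetric on $S$ exactly when $L_S$ is empty of particles, and
antisymmetric on $S$ exactly when $L_S$ is full.

Put $L=L_{\{1,\dots,N\}}$ and $u=\sum_xe_x$. The spaces $\Lambda^kL$,
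$0\le k<N$, are the irreducible hook representations of $S_N$ \cite{FH}, and
$u\wedge\Lambda^kL$ is a second copy of $\Lambda^kL$. Their characters satisfy
\begin{equation}\label{hook}
\sum_{k=0}^{N-1}(-1)^k\chi_k(\tau)=\det(1-\tau|_L)=
\begin{cases}N&\text{if $\tau$ is an $N$-cycle},\\0&\text{otherwise}.\end{cases}
\end{equation}
Indeed, the eigenvalues of an $N$-cycle on $L$ are the $N$th roots of unity
other than 1, while any other permutation fixes a nonzero vector of $L$.

Call a vector \emph{$j$-cold} if it is antisymmetric on the first $j$ sites and
symmetric on the others. This fixes the occupation of all modes of $L$ except at
most one. Therefore $\Lambda^kL$ contains a nonzero $j$-cold vector only for
$j\in\{k,k+1\}$, and that vector is unique up to a factor. We use the cold unit
vectors
\begin{equation}
\begin{split}
\xi_{k,k}&\propto u\wedge e_1\wedge\dots\wedge e_k\ \in u\wedge\Lambda^kL,\\
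\xi_{k,k+1}&\propto\textstyle\sum_xc_x\,(e_1\wedge\dots\wedge e_{k+1})\
\in\Lambda^kL .
\end{split}
\end{equation}
Given $k$ and $j$ in registers, $\xi_{k,j}$ is cheap on $N$ sites. Prepare the
index $x$ of the added or removed particle uniformly, write down the occupation
string with its sign, and erase $x$.

The \emph{cooling circuit} $V$ acts on the $N$ sites and a record register $Z$.
It consists only of gates on $Z$ and of site permutations controlled by $Z$.
Consequently
\begin{equation}\label{kraus}
V\ket0\ket\psi=\sum_h\ket h\,K_h\ket\psi ,
\end{equation}
where the $K_h$ are elements of the group algebra $\C[S_N]$, \emph{the same for
words and for fermions}. Each record $h$ reports either failure or an integer
$j$. Under Measurement we construct $V$ with the following properties.

\begin{enumerate}
\item[(i)] If $h$ reports $j$, then $K_h\psi$ is $j$-cold for every $\psi$.
\item[(ii)] The sum of $K_h^\dagger K_h$ over the records reporting $j$ acts on
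$\Lambda^kL$ as a scalar $p_{k,j}$.
\item[(iii)] $p_k:=p_{k,k}+p_{k,k+1}=1-O(N^{-1/200})$, uniformly in $k$.
\item[(iv)] For $N=n$ or $2n$, $V$ has depth $O(\log n)$ and
$n(\log n)^{O(1)}$ gates on either kind of data.
\end{enumerate}

The mapping cools one register and then undoes the cooling on another, using the
same record. Take $N=n$, a register $X$ of $n$ words and a fermionic register
$Y$.

\begin{enumerate}
\item Prepare $n^{-1/2}\sum_{k<n}(-1)^k\ket k$ and a qubit $\beta$ in $\ket+$.
Rotate a further qubit so that its $\ket0$ amplitude is $1/(2p_k)$.
\item Prepare $Y$ in $\xi=\xi_{k,k+\beta}$ and $X$ in $\ket{S_n}$. Apply to $Y$
the permutation $\sigma$ held in $X$.
\item Apply $V$ to $Z,Y$. Flag a failure in a fresh qubit, and otherwise let $j$
be the reported integer.
\item Undo the preparation of $\xi$. Subtract $j-\beta$ from $k$, modulo a power
of two exceeding $n$. Apply a Hadamard gate to $\beta$.
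\item Apply $V^\dagger$ to $Z,X$.
\end{enumerate}

Consider the part of the output in which everything except $X$ is zero. Only
records reporting $j=k+\beta$ contribute to it. Fix $k$, $\beta$ and such a
record $h$, and write $K_h=\sum_g\kappa_gg$. Before step 5, the amplitude of
$\ket\sigma$ is $(n!)^{-1/2}\bra\xi K_h\sigma\ket\xi$, apart from the factors
due to step 1 and the Hadamard gate.

A site permutation $g$ sends $\ket\sigma$ to $\ket{\sigma g^{-1}}$. Step 5
applies $K_h^\dagger$, so it sends $\ket\sigma$ to
$\sum_g\bar\kappa_g\ket{\sigma g}$. The amplitude of $\ket\tau$ becomes
$(n!)^{-1/2}$ times
\begin{equation}
\sum_g\bar\kappa_g\bra\xi K_h\tau g^{-1}\ket\xi
=\bra\xi K_h\tau K_h^\dagger\ket\xi
=\mathrm{Tr}_{\Lambda^kL}(\tau K_h^\dagger K_h).
\end{equation}
The last equality holds because, by (i), $K_h$ maps the irreducible subspace
containing $\xi$ into the line spanned by $\xi$. By (ii), the sum over $h$ and
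$\beta$ is $p_k\chi_k(\tau)$. The qubit $\beta$ contributes a factor $1/2$.
Using Eq.~(\ref{hook}), we obtain
\begin{equation}
\sum_k\frac{(-1)^k}{\sqrt n}\,\frac1{2p_k}\,\frac{p_k}{2\sqrt{n!}}
\sum_\tau\chi_k(\tau)\ket\tau=\frac14\ket{D_n}.
\end{equation}
Amplification now gives (A).

\paragraph*{Example 1.}
For $n=3$, the values of $\chi_0,\chi_1,\chi_2$ on the identity, a transposition
and a 3-cycle are $(1,1,1)$, $(2,0,-1)$ and $(1,-1,1)$. Their alternating sum is
$(0,0,3)$. Each branch $k$ contains invalid tours, but these cancel between the
branches and leave $(\ket{231}+\ket{312})/\sqrt2$.

\paragraph*{Reversible Mapping for Undirected Tours}
An orientation is as hard to recompute as a vertex list, so we do not try to
erase it in depth $O(\log n)$. Instead we give each vertex $v$ two sites $(v,0)$
and $(v,1)$, so that $N=2n$. The register $X$ holds strings $a$ in which each
\emph{name} $1,\dots,n$ occurs at exactly two sites. A name stands for an edge
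between the vertices at which it occurs.

Put $\varphi_i(a)=\sum_{a(x)=i}e_x$, and define on $\Lambda^{n-1}L$
\begin{equation}
T\psi=\sum_a\av{\varphi_1(a)\wedge\dots\wedge\varphi_{n-1}(a)\,|\,\psi}\,\ket a,
\qquad
w=\bigwedge_{v<n}\frac{e_{(v,0)}-e_{(v,1)}}{\sqrt2}.
\end{equation}
The map $T$ commutes with site permutations. Its image is antisymmetric under
permutations of the names, because the projections of
$\varphi_1,\dots,\varphi_n$ onto $L$ sum to zero. The vector
$w\in\Lambda^{n-1}L$ is a product of two-qubit states.

To compute $Tw$, view each vertex $v$ as an arc from $a(v,0)$ to $a(v,1)$. These
arcs form a 2-regular multigraph on the names. The coefficient of $\ket a$ is
$2^{-(n-1)/2}$ times the determinant of the reduced incidence matrix of the arcs
$v<n$. This determinant is $\pm1$ if those arcs form a spanning tree, and zero
otherwise. So it is nonzero exactly when the multigraph is a single cycle, that
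is, when $a$ describes a Hamiltonian cycle $C$.

Such a string is equivalent to a triple $(C,\pi,b)$. Here $\pi$ lists the names
of the edges of $C$ in lexicographic order of the edges, and the bit $b_v$ tells
which site of $v$ leads to its smaller neighbor. By the antisymmetries of $T$
and $w$, the determinant equals
\begin{equation}\label{factor}
\epsilon(C)\,\mathrm{sgn}(\pi)\prod_{v<n}(-1)^{b_v},
\end{equation}
where $\epsilon(C)$ is its value at $\pi=\mathrm{id}$, $b=0$. This defines the
sign function in (B).

Store $C$ as the sorted pair of neighbors of each vertex. Then the recoding
$a\leftrightarrow(C,\pi,b)$ takes $O(1)$ sorts. By Eq.~(\ref{factor}), the
registers $\pi$ and $b$ are unentangled and can be reset. Finally, neighbor
pairs are converted to edge qubits in place. In both directions this takes
$O(n)$ gates per vertex and depth $O(\log n)$: binary trees convert between
binary and unary, and prefix parities separate the two neighbors.

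It remains to prepare $Tw$. By Schur's lemma, a multiple $\hat T$ of $T$ is an
isometry. By (iii), we can fix $j\in\{n-1,n\}$ with $p_{n-1,j}\ge1/3$. Let
$\zeta$ be a $j$-cold unit vector of $\Lambda^{n-1}L$.

The vector $\hat T\zeta$ is $j$-cold and antisymmetric in the names. It is
therefore supported on strings whose first $j$ names are distinct. These strings
form a single orbit of the symmetries just listed, which thus determine
$\hat T\zeta$ up to a phase. For $j=n$ it is proportional to
$\sum_\pi\mathrm{sgn}(\pi)\ket\pi\ket{S_n}$. For $j=n-1$, start from
$\sum_\pi\mathrm{sgn}(\pi)\ket\pi\ket{S_{n+1}}$ and move the last entry of $\pi$
into the place of the entry $n+1$. One bit remains, telling which of two equal
names was moved; it is in the state $\ket+$ and is reset. In both cases
$\hat T\zeta$ is cheap.

Now prepare $Y$ in $w$, apply $V$, and flag every record that does not report
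$j$. In the unflagged part, $Y$ is in the state $\zeta$. For $j=n$ we may take
$\zeta=\xi_{n-1,n}$ and reset it. For $j=n-1$ we may take $\zeta$ to be the
normalized projection of $e_1\wedge\dots\wedge e_{n-1}$ onto $\Lambda^{n-1}L$.
Its squared overlap with this basis vector is $1-(n-1)/(2n)$, and we flip the
first $n-1$ qubits. Either way, $Y$ reaches $\ket0$ with a known amplitude
$\alpha\ge1/\sqrt2$.

Prepare $X$ in $\hat T\zeta$ and apply $V^\dagger$ to $Z,X$. The part with zero
ancillae is
\begin{equation}
\alpha\sum_hK_h^\dagger\hat T\zeta\,\bra\zeta K_h\ket w
=\alpha\,\hat T\sum_hK_h^\dagger K_hw=\alpha\,p_{n-1,j}\,\hat Tw,
\end{equation}
where $h$ runs over the records reporting $j$. Amplification gives the first
half of (B).

For the second half, start from $\ket{D_n}$. Replace $\sigma$ by the neighbor
pairs and one bit giving the direction at vertex 1. This bit is in $\ket+$ and
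is reset. To invert the replacement, consider the permutation
$(x,y)\mapsto(y,z)$ of the $2n$ oriented edges, where $z$ is the neighbor of $y$
other than $x$. Its two orbits are the two orientations. Pointer jumping marks
the selected orbit in $O(\log n)$ rounds of $O(1)$ sorts each.

\paragraph*{Measurement}
We now construct $V$. It is described through random choices and measurements,
whose results are stored in $Z$ and used afterwards only as controls. The actual
circuit is therefore unitary.

The only measurement is the \emph{test} $\{P,1-P\}$, where $P$ projects onto the
states symmetric, or antisymmetric, on a set $S$ \cite{Bar}. For $|S|\le t$, let
$W$ prepare an ancilla in $\ket{S_t}$, permute $S$ according to the relative
order of its first $|S|$ entries, and undo the preparation. For antisymmetry,
$W$ also applies the sign of this permutation. Then $\bra0W\ket0=P$. We apply
$W$, record whether the ancilla is zero, and apply $W^\dagger$. As $P$ is a
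projector, this performs the test exactly and restores the ancilla.

By Eq.~(\ref{kraus}), it suffices to study success on fermionic data. For a
nonempty set $S$ put $\bar c_S=|S|^{-1}\sum_{x\in S}c_x$, and let
$D_S^+=\nu(L_S)$ and $D_S^-=\dim L_S-\nu(L_S)$. All three are zero for
$S=\emptyset$. The anticommutation relations give
\begin{equation}\label{var}
\bra\psi D_S^+\ket\psi=\sum_{x\in S}\|(c_x-\bar c_S)\psi\|^2
=\min_\phi\sum_{x\in S}\|c_x\psi-\phi\|^2,
\end{equation}
and the same for $D_S^-$ with creators in place of annihilators.

A \emph{labeling} splits a block of $B$ sites into a set $A$, meant to be
symmetric, and a set $F$, meant to be antisymmetric. Its \emph{energy} is
\begin{equation}
H=D_A^++D_F^- .
\end{equation}
Zero energy means that both aims are met. We write $\E$ for the quantum
expectation averaged over all choices and outcomes.

A \emph{round} with integer parameter $m\ge2$ proceeds as follows, with $s=m^3$.
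We assume $|A|\ge|F|$. Otherwise exchange $A$ with $F$ and symmetry with
antisymmetry; the analysis then holds with $c$ and $c^\dagger$ exchanged.

\begin{enumerate}
\item Apply independent uniform permutations to $A$ and to $F$. Cut $A$ into
groups of $s$ sites and $F$ into groups of $m$ sites, leaving over fewer than
$s$ and $m$ sites. Test the groups of $A$ for symmetry and those of $F$ for
antisymmetry.
\item Let $A_0$ and $F_0$ be the unions of the groups that passed. If
$|F_0|<m^2$, replace $F_0$ by $\emptyset$. Let $U$ be the set of all other sites
of the block. If $A_0$ has fewer than $2|U|$ groups, \emph{abort}, keeping the
old labeling.
\item Give each $x\in U$ its own group $G_x\subseteq A_0$, and test
$G_x\cup\{x\}$ for symmetry. The new set $A'$ consists of $A_0$ and the sites
$x$ that pass. The new set $F'$ consists of $F_0$ and those that fail.
\end{enumerate}

For every input state, the new energy $H'$ satisfies
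\begin{subequations}\label{round}
\begin{align}
\E[H';\text{completed}]&\le45(\E H+1)/m,\label{ra}\\
\Pr[\text{aborted}]&\le6m^6(\E H+2)/B,\label{rb}\\
\E[H';\text{aborted}]&\le18m^6\,\E[H^2]/B,\label{rc}
\end{align}
\end{subequations}
where a semicolon restricts the expectation to an event.

To prove this, fix the choices and outcomes of step 1. Let $\psi$ be the
resulting normalized state, $\av\cdot$ the expectation in $\psi$, and $f$ the
number of failed groups. Step 1 commutes with $H$, so it preserves the
distribution of $H$. Each failed group carries at least one unit of energy, so
$\psi$ lies in the spectral subspace $H\ge f$.

We have $|U|\le sf+s+m+m^2\le s(f+2)$, and $A_0$ has at least $B/(2s)-1-f$
groups. An abort therefore implies $1<6s^2(f+2)/B$. Averaging this gives
Eq.~(\ref{rb}). Multiplying it by $\av H$ first, and using
$(f+2)\av H\le3\av{H^2}$, gives Eq.~(\ref{rc}).

The proof of Eq.~(\ref{ra}) has four parts.

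\emph{The groups that passed.} Let $L'\subseteq L_A$ consist of the vectors that
are constant on each group and vanish on the leftover sites. Then
$\dim L'\le(\dim L_A)/m$. Since $L_A$ is irreducible under permutations of $A$,
the random permutation makes the mean of $\nu(L')$ at most $\E D_A^+/m$. The
tests commute with $\nu(L')$. Moreover, $L_{A_0}$ lies in the sum of $L'$ and
the spaces $L_G$ of the passed groups, which contain no particles. Counting
holes in $F$ in the same way, we get
\begin{equation}\label{pass}
\E\av{D_{A_0}^++D_{F_0}^-}\le\E H/m .
\end{equation}

\emph{The tests of step 3.} Suppose from now on that the round is completed. Put
$\delta_x=c_x-\bar c_{G_x}$, $\eta_x=\|\delta_x\psi\|^2$ and
$\eta=\sum_{x\in U}\eta_x$. As $\psi$ is symmetric on $G_x$, the test of $x$
measures the occupation of the single mode annihilated by $\delta_x$. It fails
with probability $\eta_x/(1+1/s)$, so in particular $\eta_x\le2$.

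For $y\in G_x$ we have $c_y\psi=\bar c_{G_x}\psi$, and hence
$\eta_x\le2\|(c_x-\bar c_A)\psi\|^2+2\|(c_y-\bar c_A)\psi\|^2$. So the sites of
$U\cap A$ contribute at most $2\av{D_A^+}$ to $\eta$. Let $\theta=1$ if
$F_0=\emptyset$, and $\theta=0$ otherwise. Then
$|U\cap F|\le m(f+1)+\theta m^2$, which gives
\begin{equation}\label{eta}
\eta\le4m(\av H+1)+2\theta m^2 .
\end{equation}

\emph{The new set $A'$.} Let $P_o$ be the joint projectors of the occupation
measurements, and put $\|Q\|_*^2=\sum_o\|QP_o\psi\|^2$. Let $R$ be the union of
the unassigned groups of $A_0$, so that $|R|\ge|A_0|/2>0$. We apply
Eq.~(\ref{var}) to $P_o\psi$ with $\phi=\bar c_RP_o\psi$.

A site $y\in R$ contributes $\|(c_y-\bar c_R)\psi\|^2$ in total, since this
operator commutes with $P_o$. A group $G=G_x$, together with $x$ when it passes,
contributes at most $(s+1)\|\bar c_G-\bar c_R\|_*^2$, by symmetry. Now
\[
\bar c_G-\bar c_R=(\bar c_{G\cup\{x\}}-\bar c_R)-\delta_x/(s+1).
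\]
The bracket commutes with $P_o$, and so does $\delta_x^\dagger\delta_x$. Two
uses of the triangle inequality give
$\|\bar c_G-\bar c_R\|_*\le\|(\bar c_G-\bar c_R)\psi\|+2\sqrt{\eta_x}/(s+1)$.
The contribution of $G$ is thus at most
$3\sum_{y\in G}\|(c_y-\bar c_R)\psi\|^2+8\eta_x/s$. By convexity,
\[
\sum_{y\in A_0}\|(c_y-\bar c_R)\psi\|^2
=\av{D_{A_0}^+}+|A_0|\,\|(\bar c_R-\bar c_{A_0})\psi\|^2
\le\Big(1+\frac{|A_0|}{|R|}\Big)\av{D_{A_0}^+}.
\]
The mean of $D_{A'}^+$ is therefore at most $9\av{D_{A_0}^+}+8\eta/s$.

\emph{The new set $F'$.} Apply the version of Eq.~(\ref{var}) for holes, with
$\phi=\bar c_{F_0}^\dagger P_o\psi$. The sites of $F_0$ contribute
$\av{D_{F_0}^-}$. If $x$ fails, its mode is occupied, so
$c_x^\dagger P_o\psi=\bar c_{G_x}^\dagger P_o\psi$. Its contribution is then at
most $\|\bar c_{G_x}-\bar c_{F_0}\|^2\,\|P_o\psi\|^2$. The norm of an
annihilator is the length of its mode vector, so the first factor is at most
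$1/s+(1-\theta)/m^2$. The mean number of failures is at most $\eta$.

Adding the two sets and using Eq.~(\ref{eta}), the mean of $H'$ given step 1 is
at most
\begin{equation}
9\av{D_{A_0}^++D_{F_0}^-}+\eta\Big(\frac9{m^3}+\frac{1-\theta}{m^2}\Big)
\le9\av{D_{A_0}^++D_{F_0}^-}+\frac{36(\av H+1)}m .
\end{equation}
With Eq.~(\ref{pass}), this proves Eq.~(\ref{ra}).

A round is cheap. Its groups, the set $U$ and the assignment $x\mapsto G_x$ are
found by $O(1)$ sorts and prefix sums. For each test size $t\in\{m,s,s+1\}$ we
provide $\lceil B/t\rceil$ separate ancillae $\ket{S_t}$, leaving unused ones
idle. The tests of one step concern disjoint sets, so their permutations are
applied together as one permutation of the block.

\paragraph*{Levels of the Measurement Tree}
A round helps only when the energy per site is already small. We therefore
arrange the rounds in a tree of growing intervals. We show by induction that an
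interval of $B$ sites can be brought, from any state, to a labeling with
\begin{equation}\label{inv}
\E H\le B^{13/14}.
\end{equation}

For $B<B_0=1440^{210}$, choose a labeling uniformly and test both of its sets.
Repeat until both pass, at most $B2^B$ times. Every occupation basis state
passes for the labeling that matches it, so the $2^B$ passing projectors sum to
at least the identity. Each trial thus succeeds with probability at least
$2^{-B}$, and $\E H\le Be^{-B}\le1$.

For $B\ge B_0$, put $m=\lfloor B^{1/105}\rfloor$ and $M=m^7$. Split the interval
into $M$ nearly equal parts, each of size at most $r=2B/M$. Treat the parts
recursively and in parallel, unite their labelings, and run one round.

Let $H_i$ be the energy of part $i$, and let $\mu=r^{13/14}$. Uniting the
labelings adds fewer than $2M$ modes. So before the round we have
$H\le\sum_i(H_i+2)$, and all these operators commute. The procedures and
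energies of different parts commute as well, and Eq.~(\ref{inv}) holds for every
input. We may therefore condition on $H_i$ before treating another part, which
gives $\E[(H_i+2)(H_{i'}+2)]\le9\mu^2$ for $i\ne i'$. Since $H_i+2\le2r$,
\begin{equation}
\E H\le3M\mu,\qquad\E[H^2]\le9M^2\mu^2+12B\mu .
\end{equation}
From $r\ge m^{98}$ we get $M\mu/B=2r^{-1/14}\le2m^{-7}$. Equations (\ref{ra})
and (\ref{rc}) now yield
\begin{equation}
\E H'\le(180+324+216)\frac{M\mu}m\le\frac{1440}{\sqrt m}B^{13/14}\le B^{13/14},
\end{equation}
which completes the induction.

The circuit $V$ consists of the following stages.
\begin{enumerate}
\item Apply a uniformly random permutation to all $N$ sites.
\item Run the tree with $B=N$.
\item Run 200 more rounds on all sites, with $m=\lfloor N^{1/200}\rfloor$.
\item Test $A$ for symmetry and $F$ for antisymmetry. If both pass, move $F$ to
the first sites and report $j=|F|$. Otherwise report failure.
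\end{enumerate}

Stage 4 gives (i). Stage 1 makes the sum in (ii) invariant under conjugation, so
(ii) follows from Schur's lemma.

For (iii), let $E_t$ be the mean energy after $t$ rounds of stage 3, restricted
to the event that none of them aborted. Then $E_0\le N^{13/14}$ and
$E_{t+1}\le45(E_t+1)/m$, so $E_{200}=O(1/m)$. By Eq.~(\ref{rb}), some round of
stage 3 aborts with probability $O(m^6N^{-1/14})=O(1/m)$. Stage 4 projects onto
$H=0$, and $H$ has integer spectrum. Hence the failure probability is $O(1/m)$
for every input state.

For (iv), an interval of size $B\ge B_0$ has parts of size at most $B^{0.95}$.
The tree therefore has $O(\log\log n)$ levels, and $\log B$ decreases
geometrically along each branch. Every interval needs $O(1)$ cheap operations.
The total depth is $O(\log n+(\log\log n)^2)=O(\log n)$, with
$n(\log n)^{O(1)}$ gates. This completes the proof of (A) and (B).

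The small number of levels has a further consequence. With unbounded fan-out
gates, every function in $\mathrm{TC}^0$ is computed exactly in constant depth
and polynomial size \cite{TT}. This covers sorting, prefix sums and signs, so
each elementary operation then has constant depth. In that model $\ket{D_n}$ and
the signed state of (B) have exact polynomial-size circuits of depth
$O(\log\log n)$, whereas pointer jumping takes $\Theta(\log n)$ rounds.

The result has limits. The constants are very large and have not been optimized.
The exact circuit for (A) contains $n$ rotation angles determined by the
rational numbers $p_k$. These can be found by exact simulation of $V$, but we do
not claim that this takes polynomial time. Replacing each $p_k$ by 1 gives a
circuit constructible in polynomial time, with the same size and depth and with
error $O(n^{-1/200})$. For (B), choosing $j$ at random and omitting the last
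amplification gives such a circuit, which delivers the exact state with a
heralded constant probability.

Whether the undirected state with all signs positive can be prepared in depth
$O(\log n)$ remains open. Finally, the mapping only confines the computer to
valid tours; it makes no claim about finding the shortest one.

\end{document}
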